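\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}

\title{The upper bound theorem for edges of flag 3-pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a flag $3$-dimensional pseudomanifold with $n$ vertices has at most $\lfloor n^2/4\rfloor+n$ edges, with no assumption on $n$ or on the singularities. This settles the $3$-dimensional case of a problem of Adamaszek. We also classify the cases of equality. Apart from joins of two $1$-dimensional complexes there are exactly three, with $20$, $32$ and $56$ vertices.
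\end{abstract}

\section{Introduction}

A simplicial complex is \emph{flag} if every clique of its graph is a face. Questions about the face numbers of flag complexes are therefore Tur\'an-type questions about graphs, in which the usual forbidden subgraph is replaced by a local topological condition. One of the weakest such conditions is that of being a \emph{pseudomanifold}: all maximal cliques have the same size $d$, and each clique of size $d-1$ lies in exactly two of them.

Write $f_i(\Delta)$ for the number of $i$-dimensional faces of $\Delta$. For polytopes and spheres, the largest values of the $f_i$ in terms of the dimension and the number of vertices were found by McMullen \cite{M} and Stanley \cite{St}. For flag spheres of dimension $2m-1$ with $n$ vertices, the conjectured maximizer \cite{LN, NP} is the join $J_m(n)$ of $m$ cycles whose lengths differ by at most one. It has at most $\frac{m-1}{2m}n^2+n$ edges. In 2013 Adamaszek asked whether this bound requires any topology at all.

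\begin{problem}[Adamaszek, {\cite[Problem 4.4]{A}}]\label{prob: A}
Does every flag $(2m-1)$-dimensional pseudomanifold with $n$ vertices have at most $\frac{m-1}{2m}n^2+n$ edges?
\end{problem}

In \cite{A} these complexes are called flag weak pseudomanifolds, and their graphs are called $(2m-1)$-leveled. The case $m=1$ is trivial. Adamaszek and Hladk\'y \cite{AH2} later conjectured that the upper bounds for flag manifolds extend to odd-dimensional flag pseudomanifolds; see also \cite[Section 5]{Z3}.

For $m=2$ the bound is known under various additional hypotheses. Gal \cite{G} proved it for flag $3$-spheres, and Adamaszek and Hladk\'y \cite{AH1} described the nearly extremal flag $3$-manifolds with many vertices. Adamaszek \cite{A} proved it for pseudomanifolds satisfying $f_2\leq Cn^2$, provided that $n$ is large in terms of $C$, and he obtained the analogous result for every $m$. Zheng \cite{Z1} proved it for all flag $3$-manifolds and all flag $3$-dimensional Eulerian complexes, and she determined the maximizers in these two classes. Each of these hypotheses limits the number of faces in the vertex links. In a general pseudomanifold no comparable limit is available: by a theorem of Seress and Szab\'o \cite{SS}, a flag surface with $N$ vertices may have more than $N^{2-\varepsilon}$ edges.

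Here we solve Problem \ref{prob: A} for $m=2$ and every $n$, see Theorem \ref{thm: bound}. We then find all cases of equality, see Theorem \ref{thm: equality}. In addition to the expected joins there are exactly three. One of them is the $4\times 5$ chessboard complex, a normal pseudomanifold whose vertex links are tori. Thus $J_2(n)$ is the only normal maximizer for every $n\geq 8$ except $n=20$. We make no claim about Problem \ref{prob: A} for $m\geq 3$.

The main step is a weighted count of the facets, in which each edge is shared equally among the facets containing it. The contributions of two opposite edges of a facet then add up to a quantity of known sign. The face numbers of the vertex links never enter the count.

Section 2 fixes the notation, describes the extremal complexes and recalls three facts from graph theory. In Section 3 we prove the bound, classify the maximizers, and extend the bound to complexes in which every triangle lies in the same number of facets.

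\section{Preliminaries}

All complexes and graphs are finite, and graphs are simple. We write $V(\Delta)$ for the vertex set of a simplicial complex $\Delta$, and we call its maximal faces \emph{facets}. The \emph{link} of a face $\tau$ is $\lk(\tau)=\{\rho\in\Delta: \rho\cap\tau=\emptyset,\ \rho\cup\tau\in\Delta\}$. The \emph{join} $\Gamma_1*\Gamma_2$ of two complexes with no common vertex consists of all unions of a face of $\Gamma_1$ and a face of $\Gamma_2$. In the graph of $\Delta$, the set of neighbors of a vertex $v$ is $N(v)$ and its degree is $d(v)$. An edge $\{u,v\}$ is also written $uv$.

A \emph{$3$-pseudomanifold} is a complex in which every facet has four vertices and every triangle lies in exactly two facets. No connectivity is assumed. It is \emph{normal} if it is connected and so are the links of all its vertices and edges. For an edge $e$ we put
\[\ell(e)=f_0(\lk(e)).\]

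\begin{lemma}\label{lm: basic}
Let $\Delta$ be a flag $3$-pseudomanifold.
\begin{enumerate}
\item The link of a face is the subcomplex induced on the common neighbors of its vertices. The vertices of a facet have no common neighbor.
\item The link of an edge $e$ is a nonempty disjoint union of cycles of length at least $4$. Exactly $\ell(e)$ facets contain $e$.
\item If $\sigma$ is a facet and $v\in\sigma$, then the vertices of $\sigma\setminus\{v\}$ have exactly two common neighbors, one of which is $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 holds because the faces are exactly the cliques. Each triangle lies in two facets, which gives part 3 and shows that $\lk(e)$ is a $2$-regular graph. This graph is nonempty because $e$ lies in a facet, and it is triangle-free because $\Delta$ has no clique of size $5$. It has $\ell(e)$ edges, and they correspond to the facets containing $e$.
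\end{proof}

We next describe the extremal complexes. Let $\mathcal{J}(n)$ be the family of joins $\Gamma_1*\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ are disjoint unions of cycles of length at least $4$, with $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ vertices respectively. These are flag $3$-pseudomanifolds with $\lfloor n^2/4\rfloor+n$ edges. The link of an edge of one factor is the other factor, so $J_2(n)$ is the only normal member of $\mathcal{J}(n)$.

The \emph{matching complex} $M(R)$ of a graph $R$ has the edges of $R$ as its vertices and the matchings of $R$ as its faces. It is flag, and its graph is the complement of the line graph of $R$. When $R$ is complete bipartite, $M(R)$ is called a chessboard complex; see \cite{BLVZ} for the topology of these complexes. The \emph{double} of a flag complex is the flag complex obtained by replacing each vertex by two nonadjacent copies, where copies of distinct vertices are adjacent exactly when the originals are. Define
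\[X_{20}=M(K_{4,5}),\qquad X_{32}=\text{the double of }M(K_{4,4}),\qquad X_{56}=\text{the double of }M(K_8).\]

In each of $K_{4,5}$, $K_{4,4}$ and $K_8$, every maximal matching has four edges. A matching with three edges extends in two ways in $K_{4,5}$, and in one way in the other two graphs. So $X_n$ is a flag $3$-pseudomanifold with $n$ vertices for $n=20,32,56$. The graphs of these complexes are regular of degrees $12$, $18$ and $30$. In each case the degree is $n/2+2$, and hence $f_1(X_n)=n^2/4+n$.

The edge links of $X_{20}$ are hexagons, and its vertex links are copies of the torus $M(K_{3,4})$. So $X_{20}$ is normal. The edge links of $X_{32}$ and $X_{56}$ consist of two and three $4$-cycles respectively, so these two complexes are not normal. None of the three is a join, since the complements of their graphs are connected.

The classification uses the following standard facts. The first is Mantel's theorem, and the second is Krausz's description of line graphs.

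\begin{lemma}\label{lm: graphs}
\leavevmode
\begin{enumerate}
\item A triangle-free graph with $N$ vertices and $\lfloor N^2/4\rfloor$ edges is $K_{\lfloor N/2\rfloor,\lceil N/2\rceil}$.
\item Let $\mathcal{K}$ be a family of cliques in a graph $H$ such that every vertex lies in exactly two members and every edge in exactly one. Regard each vertex of $H$ as an edge joining the two members that contain it. This defines a simple graph on the vertex set $\mathcal{K}$ whose line graph is $H$.
\item Suppose that a strongly regular graph has parameters $(N,K,\lambda,\mu)$, and that
\[z^2+(\mu-\lambda)z-(K-\mu)=(z-1)(z+\theta)\]
for a positive integer $\theta$. Then $\theta+1$ divides $N+K-1$.
\end{enumerate}
\end{lemma}

In part 3 the graph is $K$-regular on $N$ vertices, adjacent vertices have $\lambda$ common neighbors, and distinct nonadjacent vertices have $\mu$. The displayed polynomial annihilates the adjacency matrix on the orthogonal complement of the all-ones vector. If $-\theta$ has multiplicity $g$, then taking the trace gives $K+(N-1-g)-\theta g=0$, which is the stated divisibility.

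\section{Proof of the main theorem}

Unless stated otherwise, $\Delta$ is a flag $3$-pseudomanifold with $n$ vertices and $G$ is its graph. We have to show that the average degree of $G$ is at most $n/2+2$. For a vertex $v$ and an edge $e=uv$, put
\[x_v=d(v)-\frac n2-2,\qquad y(e)=x_u+x_v=d(u)+d(v)-n-4.\]
We first compute $y(e)$ from any facet containing $e$, and then average over these facets.

Given a facet $\sigma$ and a subset $\tau\subseteq\sigma$, let
\[W_\tau=\{w\in V(\Delta): N(w)\cap\sigma=\tau\}.\]
These sets partition $V(\Delta)$. If $e\subset\sigma$ is an edge and $\sigma\setminus e=\{a,b\}$, put
\[r(\sigma,e)=|W_{\{a\}}|+|W_{\{b\}}|+|W_\emptyset|.\]
Inclusion-exclusion around a facet was used by Zheng \cite{Z1,Z2} to prove that $\sum_{v\in\sigma}d(v)\leq 2n+8$. The following lemma splits that inequality between two opposite edges.

\begin{lemma}\label{lm: local}
Let $e$ and $e^*$ be disjoint edges whose union is a facet $\sigma$. Then
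\begin{equation}\label{eq: local}
y(e)=\ell(e)-\ell(e^*)-r(\sigma,e).
\end{equation}
Consequently,
\begin{equation}\label{eq: opposite}
y(e)+y(e^*)=-r(\sigma,e)-r(\sigma,e^*)\leq 0.
\end{equation}
\end{lemma}
\begin{proof}
Write $e=uv$ and $e^*=ab$. By Lemma \ref{lm: basic}, $W_\sigma$ is empty and $|W_\tau|=2$ whenever $|\tau|=3$. The vertex set of $\lk(e^*)$ is the union of the sets $W_\tau$ with $\tau\supseteq e^*$, so $\ell(e^*)=|W_{e^*}|+4$. The complement of $N(u)\cup N(v)$ is the union of the sets $W_\tau$ with $\tau\subseteq e^*$. It therefore has $\ell(e^*)-4+r(\sigma,e)$ elements, and
\[d(u)+d(v)=|N(u)\cup N(v)|+|N(u)\cap N(v)|=n-\big(\ell(e^*)-4+r(\sigma,e)\big)+\ell(e).\]
This is (\ref{eq: local}). Adding the same identity for $e^*$ gives (\ref{eq: opposite}).
\end{proof}

Summing (\ref{eq: opposite}) over the facets would give the weight $f_2(\lk(v))$ to $x_v$, and this number is not determined by $d(v)$. We weight (\ref{eq: local}) by $1/\ell(e)$ instead.

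\begin{proposition}\label{prop: weighted}
We have $\sum_e y(e)\leq 0$, where the sum is over all edges of $\Delta$.
\end{proposition}
\begin{proof}
An edge $e$ lies in exactly $\ell(e)$ facets. Hence
\[\sum_e y(e)=\sum_{\sigma}\ \sum_{e\subset\sigma}\frac{y(e)}{\ell(e)},\]
where $\sigma$ runs over the facets. Group the six edges of $\sigma$ into three pairs $\{e,e^*\}$ of disjoint edges. By (\ref{eq: local}), each pair contributes
\[\frac{y(e)}{\ell(e)}+\frac{y(e^*)}{\ell(e^*)}
=-\frac{\big(\ell(e)-\ell(e^*)\big)^2}{\ell(e)\,\ell(e^*)}-\frac{r(\sigma,e)}{\ell(e)}-\frac{r(\sigma,e^*)}{\ell(e^*)}\leq 0.\qedhere\]
\end{proof}

The bound now follows as in the classical degree-sum proof of Mantel's theorem.

\begin{theorem}\label{thm: bound}
Every flag $3$-pseudomanifold $\Delta$ with $n$ vertices satisfies
\[f_1(\Delta)\leq \frac{n^2}{4}+n-\frac{1}{n+4}\sum_{v\in V(\Delta)}\Big(d(v)-\frac n2-2\Big)^2.\]
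In particular, $f_1(\Delta)\leq\lfloor n^2/4\rfloor+n=f_1(J_2(n))$.
\end{theorem}
\begin{proof}
We have $\sum_v x_v=2\big(f_1(\Delta)-n^2/4-n\big)$ and $d(v)=x_v+(n+4)/2$. Therefore
\begin{equation}\label{eq: global}
\sum_e y(e)=\sum_v d(v)x_v=\sum_v x_v^2+(n+4)\Big(f_1(\Delta)-\frac{n^2}{4}-n\Big).
\end{equation}
The left side is nonpositive by Proposition \ref{prop: weighted}.
\end{proof}

\begin{remark}
The inequality $f_i(\Delta)\leq f_i(J_2(n))$ can fail for $i=2,3$, even if $\Delta$ is normal. Indeed, $(f_0,f_1,f_2,f_3)$ equals $(20,120,240,120)$ for $X_{20}$ and $(20,120,200,100)$ for $J_2(20)$.
\end{remark}

We turn to the cases of equality, starting with odd $n$.

\begin{lemma}\label{lm: odd}
If $n$ is odd and $f_1(\Delta)=\lfloor n^2/4\rfloor+n$, then $\Delta\in\mathcal{J}(n)$.
\end{lemma}
\begin{proof}
Let $n=2p+1$. Identity (\ref{eq: global}) becomes
\[\sum_e y(e)=\sum_v\Big(x_v^2-\frac14\Big)-1.\]
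Each $x_v$ is half of an odd integer, so $x_v^2-\frac14$ is either $0$ or at least $2$. Proposition \ref{prop: weighted} thus forces $x_v=\pm\frac12$ for all $v$, and $\sum_e y(e)=-1$.

Let $A$ and $B$ be the sets of vertices with $x_v=\frac12$ and $x_v=-\frac12$ respectively. Their vertices have degrees $p+3$ and $p+2$. Since $\sum_v x_v=-\frac12$, we have $|A|=p$ and $|B|=p+1$. Let $E_A$ and $E_B$ be the sets of edges inside $A$ and inside $B$. The function $y$ equals $1$ on $E_A$, equals $-1$ on $E_B$, and vanishes on all other edges. So $|E_B|=|E_A|+1$. Every vertex of $A$ has at least two neighbors in $A$, and hence $|E_A|\geq p$.

Let $e\in E_A$ and let $e^*$ be an edge of $\lk(e)$. By (\ref{eq: opposite}), $y(e^*)=-1$ and $r(e\cup e^*,e)=0$. Together with (\ref{eq: local}) this gives
\begin{equation}\label{eq: odd}
e^*\in E_B\qquad\text{and}\qquad \ell(e^*)=\ell(e)-1.
\end{equation}
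Form a bipartite graph $\mathcal{B}$ with sides $E_A$ and $E_B$ by joining two edges when their union is a facet. In $\mathcal{B}$, an element $e\in E_A$ has degree exactly $\ell(e)$, and an element $e^*\in E_B$ has degree at most $\ell(e^*)$.

Consider a component of $\mathcal{B}$ with $\alpha\geq 1$ elements of $E_A$ and $\beta$ elements of $E_B$. By (\ref{eq: odd}), $\ell$ takes a constant value $\lambda$ on the former and the value $\lambda-1$ on the latter. Counting the edges of the component gives
\begin{equation}\label{eq: component}
\alpha\lambda\leq\beta(\lambda-1),
\end{equation}
so $\beta>\alpha$. Every other component is a single element of $E_B$. Thus each component has more elements in $E_B$ than in $E_A$. As $|E_B|=|E_A|+1$, the graph $\mathcal{B}$ is connected. Now (\ref{eq: component}) yields $\lambda\geq |E_A|+1\geq p+1$.

For every $e\in E_A$ we have $V(\lk(e))\subseteq B$ by (\ref{eq: odd}), and so $V(\lk(e))=B$. Every vertex of $A$ lies on such an edge, and is therefore adjacent to all of $B$. The degrees show that $A$ and $B$ induce $2$-regular graphs. These are triangle-free, because $G$ has no clique of size $5$. Since $\Delta$ is flag, it is their join.
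\end{proof}

Let $n$ be even. By Theorem \ref{thm: bound}, $f_1(\Delta)=n^2/4+n$ holds exactly when $G$ is regular of degree $n/2+2$. We call such a complex \emph{extremal}. Then $y$ vanishes identically, and Lemma \ref{lm: local} gives the first two of the following properties.
\begin{itemize}
\item[(E1)] Every vertex has at least two neighbors in every facet.
\item[(E2)] If the union of two edges $e$ and $e^*$ is a facet, then $\ell(e)=\ell(e^*)$.
\item[(E3)] A vertex adjacent to neither endpoint of an edge $e$ is adjacent to every vertex of $\lk(e)$.
\item[(E4)] For every vertex $v$, the set $U(v)=V(\Delta)\setminus(N(v)\cup\{v\})$ induces a triangle-free graph.
\end{itemize}
The last two follow by applying (E1) to the facets containing $e$, and to a facet containing a given triangle.

\begin{lemma}\label{lm: constant}
Suppose that $\Delta$ is extremal and $\Delta\notin\mathcal{J}(n)$. Then $\ell(e)$ has the same value $k$ for all edges $e$. This value is even and at least $6$. Moreover $n=6k-16$, and $G$ is regular of degree $3k-6$.
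\end{lemma}
\begin{proof}
First we note that no edge $e$ has $\ell(e)=n/2$. Otherwise choose an edge $e^*$ of $\lk(e)$. The sets $V(\lk(e))$ and $V(\lk(e^*))$ are disjoint, and by (E2) both have size $n/2$. Each induces a $2$-regular triangle-free graph. Since all degrees equal $n/2+2$, all edges between the two sets are present. This gives $\Delta\in\mathcal{J}(n)$, a contradiction.

Fix a vertex $v$, and let $a,w$ be distinct nonadjacent neighbors of $v$. Let $S=N(v)\cap N(a)\cap N(w)$, and let $\nu$ be the number of edges inside $S$. If $bc$ is an edge of $\lk(va)$, then (E1), applied to $w$ and the facet $\{v,a,b,c\}$, shows that $b$ or $c$ lies in $S$. As $\lk(va)$ is an induced $2$-regular graph containing $S$, it has $2|S|-\nu$ edges. This expression is symmetric in $a$ and $w$, so
\begin{equation}\label{eq: nonadjacent}
\ell(va)=\ell(vw).
\end{equation}

We claim that the complement of $G[N(v)]$ is connected. If it is not, then $\lk(v)$ is the join of its restrictions to two nonempty sets $P$ and $Q$. Since $\lk(v)$ has dimension $2$, we may assume that $P$ contains no edge, and that $Q$ contains an edge $bc$ but no triangle. Then $P$ is the set of common neighbors of $v,b,c$, so $|P|=2$. For $u\in P$ we get $\ell(uv)=|Q|=n/2$, which was excluded.

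By (\ref{eq: nonadjacent}), $\ell$ is now constant on the edges at each vertex. The graph $G$ is connected, as its degrees exceed $n/2$. So $\ell$ has a single value $k\geq 4$. For any facet, the sets $W_\tau$ have size $2$ if $|\tau|=3$, have size $k-4$ if $|\tau|=2$, and are empty otherwise. Hence $n=8+6(k-4)=6k-16$, and the degree is $3k-6$. The graph $G[N(v)]$ is $k$-regular on $3k-6$ vertices, so $k$ is even. Finally, $k=4$ would give $k=n/2$.
\end{proof}

\begin{lemma}\label{lm: six}
If $k=6$ in Lemma \ref{lm: constant}, then $\Delta\cong X_{20}$.
\end{lemma}
\begin{proof}
Here $G$ is $12$-regular on $20$ vertices, and $|U(v)|=7$ for every $v$. Each neighbor of $v$ has $12-1-6=5$ neighbors in $U(v)$. So $U(v)$ spans $(7\cdot12-12\cdot5)/2=12$ edges. By (E4) and Lemma \ref{lm: graphs}(1), it induces $K_{3,4}$.

In the complement of $G$, every vertex therefore lies in exactly two maximal cliques, of sizes $4$ and $5$, and every edge lies in exactly one. By Lemma \ref{lm: graphs}(2), this complement is the line graph of a graph $R$ with $20$ edges, each joining a vertex of degree $4$ to a vertex of degree $5$. There are five vertices of the first kind and four of the second. Hence $R=K_{4,5}$.
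\end{proof}

\begin{lemma}\label{lm: eight}
If $k\geq 8$ in Lemma \ref{lm: constant}, then $\Delta\cong X_{32}$ or $\Delta\cong X_{56}$.
\end{lemma}
\begin{proof}
We show that $\Delta$ is a double, find the parameters of the graph that is doubled, and then identify that graph.

\emph{Step 1. If the union of two edges $e$ and $e^*$ is a facet, then every vertex of $\lk(e)$ is adjacent to every vertex of $\lk(e^*)$.}

Call two edges of $\lk(e^*)$ \emph{distant} if they are disjoint and no edge joins them. By (E3), distant edges have the same link. If $\lk(e^*)$ is disconnected, then any two edges in different components are distant. If it is a single cycle, with edges $e_i$ indexed in order by $i\in\mathbb{Z}/k\mathbb{Z}$, then $e_{i+4}$ is distant from both $e_i$ and $e_{i+1}$, because $k\geq 8$. In either case all edges of $\lk(e^*)$ have the same link. One of these edges is $e$, and the claim follows.

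\emph{Step 2. The complex $\Delta$ is a double.}

Let $v$ be a vertex of a facet $\sigma$, and let $v'$ be the other common neighbor of the vertices of $\sigma\setminus\{v\}$. By (E1), any neighbor $w$ of $v$ has a second neighbor $u\in\sigma$. Then $w$ lies in $\lk(uv)$, and $v'$ lies in $\lk(\sigma\setminus\{u,v\})$. By Step 1, $w$ is adjacent to $v'$. Since $G$ is regular, $N(v)=N(v')$. By Lemma \ref{lm: basic}(3), no third vertex has this neighborhood.

So the vertices fall into pairs with equal neighborhoods. Let $G_0$ be the subgraph induced by one vertex from each pair. Then $\Delta$ is the double of the clique complex of $G_0$.

\emph{Step 3. The parameters of $G_0$.}

Every triangle of $G_0$ lies in exactly one $4$-clique. Together with (E1), this shows that a vertex outside a $4$-clique of $G_0$ has exactly two neighbors in it. It also shows that the $k/2$ common neighbors of two adjacent vertices induce a perfect matching. Write $k=4(q+1)$, where $q\geq 1$ is an integer. Then $G_0$ has $12q+4$ vertices and is regular of degree $6q+3$.

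Fix a vertex $v$ of $G_0$, and let $L$ be the subgraph induced by its neighbors. Each vertex of $L$ lies in $q+1$ triangles of $L$, so $L$ has $(2q+1)(q+1)$ triangles. A vertex $w\neq v$ not adjacent to $v$ has exactly two neighbors in each of them. Hence $v$ and $w$ have $4q+2$ common neighbors, and $G_0$ is strongly regular with parameters
\[(12q+4,\ 6q+3,\ 2q+2,\ 4q+2).\]
Lemma \ref{lm: graphs}(3), with $\theta=2q+1$, shows that $2q+2$ divides $18q+6$. Equivalently, $q+1$ divides $6$.

Now let $a,w$ be distinct nonadjacent vertices of $L$. The neighbors of $a$ in $L$ induce $q+1$ disjoint edges. Each of these forms a $4$-clique with $v$ and $a$, and so contains exactly one neighbor of $w$. Hence $L$ is strongly regular with parameters
\[(6q+3,\ 2q+2,\ 1,\ q+1).\]
Lemma \ref{lm: graphs}(3), with $\theta=q+1$, shows that $q+2$ divides $8q+4$. Equivalently, $q+2$ divides $12$. The two divisibility conditions leave only $q=1$ and $q=2$.

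\emph{Step 4. Identification of $G_0$.}

Let $H_0$ be the complement of $G_0$. For a vertex $v$, let $F_v$ be the subgraph of $G_0$ induced by the neighbors of $v$ in $H_0$. It has $6q$ vertices and is regular of degree $(6q+3)-(4q+2)=2q+1$. It is triangle-free by (E4).

Suppose that $q=1$. Then $F_v=K_{3,3}$ by Lemma \ref{lm: graphs}(1). So every vertex of $H_0$ lies in exactly two maximal cliques, both of size $4$, and every edge lies in exactly one. By Lemma \ref{lm: graphs}(2), $H_0$ is the line graph of a $4$-regular graph $R$ with $16$ edges and $8$ vertices. A triangle of $R$ would give an edge of $H_0$ between the two sides of some $F_v$, which is impossible. So $R=K_{4,4}$ by Lemma \ref{lm: graphs}(1), and $\Delta\cong X_{32}$.

Suppose that $q=2$. Then $F_v$ is $5$-regular on $12$ vertices, and the argument of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES} shows that it is bipartite. Indeed, a shortest odd cycle would have length $c\geq5$, and no vertex could have three neighbors on it. This would give $5c\leq 2\cdot 12$, which is false. So $F_v$ is $K_{6,6}$ minus a perfect matching. It follows that every vertex of $H_0$ lies in exactly two $7$-cliques and every edge in exactly one. Thus $H_0$ is the line graph of a $7$-regular graph with $28$ edges and $8$ vertices. This graph is $K_8$, and $\Delta\cong X_{56}$.
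\end{proof}

The classification is now complete.

\begin{theorem}\label{thm: equality}
A flag $3$-pseudomanifold with $n$ vertices has $\lfloor n^2/4\rfloor+n$ edges if and only if it belongs to $\mathcal{J}(n)$ or is isomorphic to one of $X_{20}$, $X_{32}$ and $X_{56}$. The normal ones among these are $J_2(n)$ and $X_{20}$.
\end{theorem}
\begin{proof}
We checked in Section 2 that the listed complexes attain the bound, and we determined which of them are normal. Conversely, let $\Delta$ attain the bound. If $n$ is odd, apply Lemma \ref{lm: odd}. If $n$ is even, then $\Delta$ is extremal, and Lemmas \ref{lm: constant}, \ref{lm: six} and \ref{lm: eight} apply.
\end{proof}

Finally, the proof of the bound uses only that all triangles lie in the same number of facets. This number need not be two.

\begin{proposition}
Let $t\geq1$, and let $\Delta$ be a flag complex with $n$ vertices in which every facet has four vertices and every triangle lies in exactly $t$ facets. Then $f_1(\Delta)\leq n^2/4+tn/2$. Equality holds for the join of any two $t$-regular triangle-free graphs with $n/2$ vertices each.
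\end{proposition}
\begin{proof}
Now $|W_\tau|=t$ when $|\tau|=3$. So (\ref{eq: local}) holds with $y(uv)=d(u)+d(v)-n-2t$, by the same proof. The link of an edge $e$ is $t$-regular, and hence $e$ lies in $t\ell(e)/2$ facets. Pairing opposite edges as in Proposition \ref{prop: weighted}, we obtain
\[\sum_v d(v)^2-(n+2t)f_1(\Delta)=\sum_e y(e)=\frac2t\sum_\sigma\sum_{e\subset\sigma}\frac{y(e)}{\ell(e)}\leq0.\]
The Cauchy--Schwarz inequality gives $\sum_v d(v)^2\geq 4f_1(\Delta)^2/n$, and the bound follows. The joins in the statement satisfy the hypothesis and are regular of degree $n/2+t$.
\end{proof}

\end{document}
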